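\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title[The second \(p\)-class group without presentations]
{Class numbers and the second \(p\)-class group:\\ a proof without presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R29, 11R37; Secondary 20D15, 20F14}
\keywords{\(p\)-class groups, \(p\)-class fields, principalisation, metabelian \(p\)-groups, symbolic powers, coclass}

\begin{abstract}
Let \(K\) be a number field whose \(p\)-class group is of type \((p,p)\).
Mayer expressed the \(p\)-class numbers of the \(p+1\) unramified cyclic extensions of \(K\) of degree \(p\)
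by the class, the coclass and the defect of commutativity of the second \(p\)-class group \(G\) of \(K\),
when \(G\) has coclass \(1\) or \(p=3\).
His proof rests on the presentations of \(G\) found by Blackburn, Miech and Nebelung.
We give a short proof which uses no presentation.
The commutator group of \(G\) is regarded as a finite local ring,
and the formulas follow by counting the steps in chains of principal ideals.
The normalisation of the generators and the bounds for the defect, formerly quoted from the classifications, are proved as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:Intro}

Let \(p\) be a prime and \(K\) a number field.
We write \(\Cl_p(K)\) for the \(p\)-class group of \(K\), \(\hh_p(K)\) for its order,
\(\F_p^1(K)\) for the Hilbert \(p\)-class field, and \(\F_p^2(K)=\F_p^1(\F_p^1(K))\).
The finite metabelian \(p\)-group \(G=\Gal(\F_p^2(K)\vert K)\) is the \textit{second \(p\)-class group} of \(K\).
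Artin's reciprocity law \cite{Ar} identifies its abelianisation with \(\Cl_p(K)\),
which we always assume to be of type \((p,p)\).
The \(p+1\) maximal subgroups \(M_i\) of \(G\) then correspond to
the unramified cyclic extensions \(N_i\vert K\) of degree \(p\).

The main result of Mayer's paper \cite[Th.~3.1--3.4]{Ma1}
connects the class numbers \(\hh_p(N_i)\) with the class, the coclass and a further invariant \(k\) of \(G\).
It covers coclass \(1\) for every \(p\) and arbitrary coclass for \(p=3\).
Our purpose is to prove this result directly from the definitions.

The subject goes back to Scholz and Taussky \cite{SoTa},
who worked with Furtw\"angler's symbolic powers \cite{Fw} and Schreier's relations \cite{Sr}.
Presentations of the groups in question were found by Blackburn \cite{Bl} and Miech \cite{Mi} for coclass \(1\),
and by Nebelung \cite{Ne} for \(p=3\) and larger coclass.
In the latter case, which is the hard one, the proof in \cite{Ma1} takes from Nebelung's thesis
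the power, nilpotency and connecting relations of four sequences of commutators.
It calculates generators for the commutator group of each \(M_i\),
estimates the orders of auxiliary subgroups, and shows that the estimates are sharp.
The refinements in \cite{Ma3} build on this calculation.
The ring that we shall use is determined explicitly in \cite{Ma4}, again from the presentations.

We keep two ideas from this work, the symbolic powers and Nebelung's choice of generators \(x,y\).
The only relations that the formulas then require are \([x^3,x]=[y^3,y]=1\).
They imply that the commutator groups of \(M_1\) and \(M_2\) shrink by a factor of exactly \(3\)
at each commutation with \(G\), until they become trivial.
The number of steps can be read off from the definitions of the class and of \(k\).

Section \ref{s:Ring} translates the invariants of \(G\) into the language of ideals.
Section \ref{s:Dir} proves the main theorems, numbered as in \cite{Ma1},
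for coclass \(1\) in subsection \ref{ss:Max} and for larger coclass in subsection \ref{ss:Low}.
Each subsection ends with a proposition supplying the facts about the generators and about \(k\)
which are quoted in \cite{Ma1} from \cite{Mi,Ne}.
Sections \ref{s:Qdr} and \ref{s:Inv} draw the consequences for quadratic fields and invert the formulas.

\section{The invariants \(s,e,k\) and the ring of symbolic exponents}
\label{s:Ring}

Let \(G=\langle x,y\rangle\) be a metabelian \(p\)-group
with lower central series \(G=\gamma_1>\gamma_2>\ldots>\gamma_m=1\) and with \(G/\gamma_2\) of type \((p,p)\).
If \(\lvert G\rvert=p^n\), then the class is \(\cl(G)=m-1\) and the coclass is \(\cc(G)=n-m+1\).
In this section we assume \(m\ge 3\).
We put \([u,g]=u^{-1}u^g\), where \(u^g=g^{-1}ug\), and denote the commutator group of a subgroup \(M\) by \(M'\).

The two-step centralisers are \(\chi_j=\{g\in G\mid[\gamma_j,g]\le\gamma_{j+2}\}\) for \(j\ge 2\).
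The invariants \(s\), \(e\) and the \textit{defect of commutativity} \(k\ge 0\) are given by
\[
s=\min\{j\ge 2\mid\chi_j>\gamma_2\},\qquad e=n-m+2,\qquad [\chi_s,\gamma_e]=\gamma_{m-k}.
\]
For the groups of section \ref{s:Dir}, propositions \ref{p:Max} and \ref{p:Low} will confirm that such a \(k\) exists.

Let \(R\) be the ring of endomorphisms of the abelian group \(\gamma_2\) generated by the conjugations with elements of \(G\).
It is commutative, because \(G\) acts through \(G/\gamma_2\).
We use the same letter for an element of \(G\) and for its image in \(R\), and we put
\[
c=[y,x],\qquad X=x-1,\qquad Y=y-1,\qquad I=XR+YR.
\]
The ideal \(I\) contains \(g-1\) for every \(g\in G\).
The homomorphism \(R\to\gamma_2\), \(r\mapsto c^r\), is surjective, since \(\gamma_2\) is the normal closure of \(c\).
It is injective, since an element of \(R\) which kills \(c\) kills every \(c^r\).
\textit{We use it to identify the ideals of \(R\) with the normal subgroups of \(G\) contained in \(\gamma_2\).}
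As \([u,g]=u^{g-1}\) for \(u\in\gamma_2\), every ideal \(J\) satisfies \([J,g]=(g-1)J\) and \([J,G]=JI\).

\begin{proposition}
\label{p:Ring}
The ring \(R\) has order \(p^{n-2}\) and the following properties.
\begin{enumerate}
\item
\(\gamma_{j+2}=I^j\) for \(j\ge 0\), so that \(I^j=0\) if and only if \(j\ge m-2\).
The ring \(R\) is local, and its maximal ideal \(I\) has index \(p\).
\item
A maximal subgroup \(M=\langle g,\gamma_2\rangle\) has \(M'=(g-1)R\), whence \(\lvert M/M'\rvert=p\,(R:(g-1)R)\).
\item
\(g\in\chi_j\) if and only if \((g-1)I^{j-2}\subseteq I^j\).
Hence \(\gamma_2\le\chi_2\le\chi_3\le\ldots\), and \(\chi_j=G\) if and only if \(j\ge m-1\).
The map \(g\mapsto g-1\) induces an isomorphism \(G/\chi_2\simeq I/I^2\).
\item
A principal ideal \(P\ne 0\) satisfies \((P:PI)=p\).
If all the ideals \(PI^j\), \(j\ge 0\), are principal, then they are the only ideals contained in \(P\),
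and \(\lvert P\rvert=p^\ell\), where \(\ell\) is the least exponent with \(PI^\ell=0\).
\item
\(\cc(G)=1\) if and only if \(I\) is principal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim follows from \([J,G]=JI\).
The non-trivial group \(\gamma_2/\gamma_3\) is generated by \(c\), and \(c^p\equiv[y,x^p]\equiv 1\pmod{\gamma_3}\).
So \(I\) is a nilpotent ideal of index \(p\).

(2) The group \(M/[\gamma_2,g]\) is abelian.

(3) The criterion restates the definition.
Since \(gh-1\equiv(g-1)+(h-1)\pmod{I^2}\), the map \(G\to I/I^2\) is a homomorphism.
Its kernel is \(\chi_2\), and its image contains the generators \(X,Y\).

(4) The quotient \(P/PI\) is a cyclic \(R/I\)-module, and it is non-zero because \(I\) is nilpotent.
If all \(PI^j\) are principal, this gives the order of \(P\).
Moreover, any element of \(PI^j\setminus PI^{j+1}\) is then a unit multiple of a generator of \(PI^j\),
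so \(P\) contains no other ideals.

(5) If \(I\) is principal, then (4) with \(P=R\) gives \(n-2=m-2\).
If \(n=m\), then \((I:I^2)\le p\), and \(I\) is principal by Nakayama's lemma.
\end{proof}

Define \(a,b\in R\) by \(x^p=c^a\) and \(y^p=c^b\).
An element commutes with its own powers, so
\begin{equation}
\label{e:Ann}
aX=0,\qquad bY=0.
\end{equation}
Raising \(x^y=xc^{-1}\) and \(y^x=yc\) to the \(p\)th power, we also obtain
\begin{equation}
\label{e:Trace}
aY=-T(x),\qquad bX=T(y),\qquad\text{where }T(g)=1+g+\ldots+g^{p-1}.
\end{equation}
These are Schreier's relations. The four main theorems use only \eqref{e:Ann}.

\section{Class numbers of the extensions \(N_1,\ldots,N_{p+1}\)}
\label{s:Dir}

\subsection{Groups of coclass \(\cc(G)=1\)}
\label{ss:Max}

We first state the result for groups and then transfer it to fields.

\begin{theorem}
\label{t:MaxCfg}
Let \(G\) be a \(p\)-group of order \(p^m\) and class \(m-1\ge 1\),
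with \(\gamma_2\) abelian and \(G/\gamma_2\) of type \((p,p)\).
If \(m\ge 4\), then \(\chi_2\) is a maximal subgroup, and we number the maximal subgroups so that \(M_1=\chi_2\).
For \(m\le 3\) the numbering is arbitrary.
Let \([\chi_2,\gamma_2]=\gamma_{m-k}\). Then
\begin{enumerate}
\item \(\lvert M_i/M_i'\rvert=p\) for all \(i\), if \(m=2\),
\item \(\lvert M_i/M_i'\rvert=p^2\) for \(i\ge 2\), if \(m\ge 3\),
\item \(\lvert M_1/M_1'\rvert=p^{m-k-1}\), if \(m\ge 3\).
\end{enumerate}
\end{theorem}

\begin{proof}
For \(m\le 3\), every \(M_i\) is abelian of order \(p^{m-1}\), and \(k=0\).
For \(m\ge 4\) we apply proposition \ref{p:Ring}.
We have \((G:\chi_2)=(I:I^2)=p\).
If \(g\notin\chi_2\), then \(g-1\) generates \(I/I^2\), so \((g-1)R=I\) by Nakayama's lemma. This proves (2).
Finally, \(M_1'=[\chi_2,\gamma_2]=\gamma_{m-k}\) has order \(p^k\), which proves (3).
\end{proof}

\begin{theorem}
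\label{t:MaxDir}
Let \(K\) be a number field with \(\Cl_p(K)\) of type \((p,p)\), whose second \(p\)-class group \(G\) has coclass \(1\).
With the notation of theorem \ref{t:MaxCfg}, let \(N_i\) be the fixed field of \(M_i\).
If \(m=2\), then \(\hh_p(N_i)=p\) for all \(i\). If \(m\ge 3\), then
\[
\hh_p(N_1)=p^{m-k-1},\qquad\hh_p(N_i)=p^2\quad(2\le i\le p+1).
\]
\end{theorem}

\begin{proof}
The compositum \(\F_p^1(N_i)\F_p^1(K)\) is an unramified abelian \(p\)-extension of \(\F_p^1(K)\), so it lies in \(\F_p^2(K)\).
Hence \(\F_p^1(N_i)\) is the maximal abelian subextension of the unramified \(p\)-extension \(\F_p^2(K)\vert N_i\).
By the reciprocity law,
\begin{equation}
\label{e:Artin}
\Cl_p(N_i)\simeq\Gal(\F_p^1(N_i)\vert N_i)\simeq M_i/M_i',
\end{equation}
whatever the coclass of \(G\) may be. Now apply theorem \ref{t:MaxCfg}.
\end{proof}

The range of \(k\), known from \cite{Bl,Mi}, can also be found inside \(R\).

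\begin{proposition}
\label{p:Max}
For \(G\) as in theorem \ref{t:MaxCfg} with \(m\ge 4\), the defect \(k\) exists and satisfies \(k\le\min\{m-4,\,p-2\}\).
\end{proposition}

\begin{proof}
Choose the generators with \(y\in\chi_2\). Then \(I=XR\) and \(Y=XZ\) for some \(Z\in I\).
By proposition \ref{p:Ring}(4), all ideals are powers of \(I\).
Thus \([\chi_2,\gamma_2]=YR=I^{m-k-2}\) with \(0\le k\le m-4\).

The binomial theorem gives \(T(x)=X^{p-1}+pu\) and \(T(y)=Y^{p-1}+pv\) with \(u\equiv v\equiv 1\pmod I\).
Since \(T(x)=-aXZ=0\), the element \(T(y)=X^{p-1}(Z^{p-1}-vu^{-1})\) is a unit multiple of \(X^{p-1}\).
But \(T(y)Z=bXZ=bY=0\).
So \(YX^{p-2}=X^{p-1}Z=0\), that is, \(I^{m-k-2}I^{p-2}=0\), and \(k\le p-2\).
\end{proof}

\subsection{\(3\)-groups of coclass \(\cc(G)\ge 2\)}
\label{ss:Low}

Now let \(p=3\) and \(\cc(G)\ge 2\).
Then \(I\) is not principal, so \(X,Y\) is a basis of \(I/I^2\) for any pair of generators \(x,y\).
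It follows that \(m\ge 4\), \((R:I^2)=27\), \(\chi_2=\gamma_2\), and \(g-1\ne 0\) for all \(g\notin\gamma_2\).

\begin{theorem}
\label{t:LowCfg}
Let \(G\) be a metabelian \(3\)-group of order \(3^n\) and class \(m-1\),
with \(G/\gamma_2\) of type \((3,3)\) and \(e=n-m+2\ge 3\).
Let \(x,y\) be generators such that
\begin{itemize}
\item[(A)] \(\gamma_3=\langle x^3,y^3,\gamma_4\rangle\),
\item[(B)] \(y\in\chi_s\), and \(x\notin\chi_s\) in the case \(s<m-1\).
\end{itemize}
Let \(M_1,M_2,M_3,M_4\) be the maximal subgroups containing \(y,x,xy,xy^{-1}\), respectively,
and let \([\chi_s,\gamma_e]=\gamma_{m-k}\). Then
\begin{enumerate}
\item \(\lvert M_1/M_1'\rvert=3^{m-k-1}\),
\item \(\lvert M_2/M_2'\rvert=3^e\),
\item \(\lvert M_3/M_3'\rvert=\lvert M_4/M_4'\rvert=3^3\).
\end{enumerate}
\end{theorem}

\begin{proof}
By Nakayama's lemma, (A) gives \(I=aR+bR\). Since \(aX=bY=0\), we obtain
\begin{equation}
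\label{e:Chains}
XI^j=bX^jR,\qquad YI^j=aY^jR\qquad(j\ge 1).
\end{equation}
So proposition \ref{p:Ring}(4) applies to \(M_2'=XR\) and \(M_1'=YR\).
Their orders are \(3^\xi\) and \(3^\eta\), where \(\xi\) and \(\eta\) are the least exponents with \(XI^\xi=0\) and \(YI^\eta=0\).
Both are at most \(m-3\), because \(I^{m-2}=0\).
We prove the three claims in reverse order.

(3) For \(g=xy^{\pm 1}\) we have \(a(g-1)=a(y^{\pm 1}-1)\) and \(b(g-1)=bX\). Therefore
\begin{equation}
\label{e:Mixed}
(g-1)I=aYR+bXR=YI+XI=I^2.
\end{equation}
Thus \(I^2\) has index \(3\) in the principal ideal \((g-1)R\), which consequently has index \(9\) in \(R\).
Now use proposition \ref{p:Ring}(2).

(2) If \(s=m-1\), then \(\chi_{m-2}=\gamma_2\).
If \(s<m-1\), then \(\gamma_2<\chi_s\le\chi_{m-2}<G\), so \(\chi_{m-2}=\chi_s=M_1\).
In both cases \(x\notin\chi_{m-2}\), which means \(XI^{m-4}\ne 0\).
Hence \(\xi=m-3\) and \(\lvert M_2/M_2'\rvert=3^{n-1-\xi}=3^e\).

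(1) The ideal \(I=XR+YR\) has order \(3^{n-3}\), so \(\eta\ge n-3-\xi=e-2\). Thus
\begin{equation}
\label{e:Lengths}
e-2\le\eta\le\xi=m-3.
\end{equation}
If \(s=m-1\), then also \(y\notin\chi_{m-2}\), so \(\eta=m-3\).
In this case \(\gamma_{m-k}=[G,\gamma_e]=\gamma_{e+1}\) with \(e+1\le m\), so \(m-k=e+1\).
If \(s<m-1\), then the definition of \(k\) reads \(YI^{e-2}=I^{m-k-2}\),
so for \(j\ge 0\) the ideal \(YI^{e-2+j}\) vanishes exactly when \(j\ge k\).
Either way \(\eta=e-2+k\), and \(\lvert M_1/M_1'\rvert=3^{n-1-\eta}=3^{m-k-1}\).
\end{proof}

\begin{theorem}
\label{t:LowDir}
Let \(K\) be a number field with \(\Cl_3(K)\) of type \((3,3)\), whose second \(3\)-class group \(G\) has coclass at least \(2\).
With the notation of theorem \ref{t:LowCfg}, let \(N_i\) be the fixed field of \(M_i\). Then
\[
\hh_3(N_1)=3^{m-k-1},\qquad\hh_3(N_2)=3^e,\qquad\hh_3(N_3)=\hh_3(N_4)=3^3.
\]
\end{theorem}

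\begin{proof}
Combine theorem \ref{t:LowCfg} with \eqref{e:Artin}.
\end{proof}

This completes the proof of the main theorems as they are stated in \cite{Ma1}.
That their hypotheses can always be met is due to Nebelung \cite{Ne}.
Here is a direct proof.

\begin{proposition}
\label{p:Low}
Let \(G\) be a metabelian \(3\)-group with \(G/\gamma_2\) of type \((3,3)\) and \(\cc(G)\ge 2\).
\begin{enumerate}
\item There are generators satisfying \textup{(A)} and \textup{(B)}.
\item The defect \(k\) exists, \(k\le 1\), and \(k=0\) if \(m=4\).
\item \((\gamma_j:\gamma_{j+1})\) equals \(9\) for \(3\le j\le e\) and \(3\) for \(e<j<m\).
In particular, \(e\) agrees with the invariant of \cite[Def.~2.2]{Ma1}, and \(n\le 2m-3\).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Start with any generators \(x,y\).
As \(X,Y\ne 0\), \eqref{e:Ann} shows that \(a,b\) are not units, so they lie in \(I\).
Then \(3y+Y^2=T(y)=bX\) gives \(3\in I^2\).
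From \(y^x=yc\) we get
\[
(xy)^3=x^3\,y^{x^2}y^x\,y=x^3y^3c^{(1+x)y^2+y}\equiv x^3y^3c^{X-Y}\pmod{\gamma_4}.
\]
Applied to the pair \(x,y^{-1}\), this formula gives \((xy^{-1})^3\equiv x^3y^{-3}c^{-X-Y}\).
Since \(X-Y\) and \(X+Y\) span \(I/I^2\), the cubes of \(x,y,xy,xy^{-1}\) span \(\gamma_3/\gamma_4\), and two of these cubes form a basis.
Any two of the four elements generate \(G\), so we can achieve (A).

For \(s=m-1\), condition (B) is empty.
Otherwise \(3\le s\le m-2\), and \(\chi_s\) is a maximal subgroup.
Equation \eqref{e:Mixed}, which depends only on (A), gives \((g-1)I^{s-2}=I^{s-1}\not\subseteq I^s\) for \(g=xy^{\pm 1}\).
So \(\chi_s\) contains \(x\) or \(y\), and (B) holds after a possible exchange of the two.

(2) Take generators as in (1).
Formulas \eqref{e:Chains} and \eqref{e:Lengths}, and the equality \(\eta=m-3\) for \(s=m-1\), were obtained without reference to \(k\).
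The ideal \(D=XR\cap YR\) has order \(3^\kappa\), where \(\kappa=\xi+\eta-(n-3)=\eta-e+2\).
Proposition \ref{p:Ring}(4) locates it in both chains:
\[
D=XI^{m-3-\kappa}=YI^{e-2}.
\]
As \(X,Y\) are independent modulo \(I^2\), we have \(D\subseteq XI\cap YI\).
So \(D=0\) if \(m=4\).
In general, \(XYI=XY(aR+bR)=0\) yields \(DI=0\), and hence \(\kappa\le 1\).

If \(\kappa=1\), then \(e-2=\eta-1\le m-4\), so \(I^{m-3}=XI^{m-4}+YI^{m-4}=D\).
Thus \(D=\gamma_{m-\kappa}\) for both values of \(\kappa\).
For \(s<m-1\) we have \([\chi_s,\gamma_e]=YI^{e-2}=\gamma_{m-\kappa}\).
For \(s=m-1\) we have \(\kappa=m-1-e\) and \([\chi_s,\gamma_e]=\gamma_{e+1}=\gamma_{m-\kappa}\).
So \(k\) exists and equals \(\kappa\).

(3) For \(0\le j\le e-2=\eta-\kappa\), the ideals \(XI^j\) and \(YI^j\) still intersect in \(D\).
Their sum \(\gamma_{j+3}\) therefore has order \(3^{n-3-2j}\).
In particular \(\lvert\gamma_{e+1}\rvert=3^{m-1-e}\), so each of the remaining \(m-1-e\) factors has order \(3\).
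The inequality \(n\le 2m-3\) restates \(e\le m-1\).
\end{proof}

\section{Consequences for quadratic base fields}
\label{s:Qdr}

Let \(p\) be odd and \(K\) a quadratic field with \(\Cl_p(K)\) of type \((p,p)\).
The non-trivial automorphism of \(K\) inverts \(\Cl_p(K)\), so each \(N=N_i\) is dihedral over \(\mathbb{Q}\).
Write \(\Gal(N\vert\mathbb{Q})=\langle\sigma,\tau\rangle\) with \(\sigma^p=\tau^2=1\), and let \(L=L_i\) be the fixed field of \(\tau\).
The principalisation in \(N\) is called \textit{total} if the extension map \(\Cl_p(K)\to\Cl_p(N)\) is trivial.

In \cite[\S 4]{Ma1} the next proposition is deduced from the class number relation of Scholz \cite{So} and Moser \cite{Mo}.
We include an algebraic proof for completeness.
Its method is standard in the theory of dihedral extensions, for which see \cite{Lm}.

\begin{proposition}
\label{p:Qdr}
If \(\hh_p(N)=p^\lambda\), then \(\hh_p(L)=p^{\lfloor\lambda/2\rfloor}\).
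The principalisation in \(N\) is total if and only if \(\lambda\) is even, and this can happen only for real \(K\).
\end{proposition}

\begin{proof}
Put \(C=\Cl_p(N)\), \(\delta=\sigma-\sigma^{-1}=(\sigma-1)(1+\sigma^{-1})\) and \(C_j=C^{\delta^j}\).
On \(C\), the operator \(\sigma-1\) is nilpotent and \(1+\sigma^{-1}\) is invertible.
Under \eqref{e:Artin}, \(C_1\) corresponds to \(\gamma_2/M_i'\).
So \(C_1\) has index \(p\) and is the kernel of the norm \(C\to\Cl_p(K)\).
Consequently \(C=C_0>C_1>\ldots>C_\lambda=1\) has factors of order \(p\), and \(C_{\lambda-1}\) is the kernel of \(\delta\).

The automorphism \(\tau\) inverts \(C_0/C_1\) and anticommutes with \(\delta\), so it acts on \(C_{j-1}/C_j\) as \((-1)^j\).
Since \([N:L]=2\) is prime to \(p\), the group \(\Cl_p(L)\) is isomorphic to the subgroup of \(C\) fixed by \(\tau\).
This subgroup has order \(p^{\lfloor\lambda/2\rfloor}\).
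The image of \(\Cl_p(K)\) lies in \(C_{\lambda-1}\) and is inverted by \(\tau\), so it is trivial for even \(\lambda\).

It remains to show that this image is non-trivial if \(K\) is complex or \(\lambda\) is odd.
Let the ideal \(\mathfrak{A}\) represent a generator of \(C_{\lambda-1}\).
Then \(\mathfrak{A}^\delta=(\alpha)\), and \(\varepsilon=\mathrm{Norm}_{N\vert K}(\alpha)\) is a unit.
If \(K\) is complex, then \(\varepsilon=\pm 1\), since \(K\) has class number greater than \(1\).
If \(\lambda\) is odd, we may replace \(\mathfrak{A},\alpha,\varepsilon\) by \(\mathfrak{A}^{1-\tau},\alpha^{1+\tau},\varepsilon^{1+\tau}\),
and again \(\varepsilon=\pm 1\).
Changing the sign of \(\alpha\) if necessary, we get \(\varepsilon=1\).
Hilbert's theorem 90 for the generator \(\sigma^2\) gives \(\alpha=\beta^\delta\) with \(\beta\in N\).
The ideal \(\beta^{-1}\mathfrak{A}\) is invariant under \(\sigma\), so it comes from \(K\), because \(N\vert K\) is unramified.
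\end{proof}

\begin{theorem}
\label{t:Qdr}
The second \(p\)-class group \(G\) of \(K\) is non-abelian. If \(\cc(G)=1\) or \(p=3\), then
\[
\hh_p(L_1)=p^{\lfloor(m-k-1)/2\rfloor},\qquad\hh_p(L_2)=p^{\lfloor e/2\rfloor},\qquad\hh_p(L_i)=p\quad(i\ge 3).
\]
The principalisation is then total in \(N_1\) exactly when \(m-k\) is odd, in \(N_2\) exactly when \(e\) is even,
and in the other \(N_i\) exactly when \(\cc(G)=1\).
For \(k\ge 1\) the first two conditions are equivalent.
\end{theorem}

\begin{proof}
If \(G\) were abelian, we would have \(\lambda=1\), and the norm would be injective on \(\Cl_p(N)\).
Extension followed by the norm is the \(p\)th power map, which is trivial on \(\Cl_p(K)\).
So the principalisation would be total, contrary to proposition \ref{p:Qdr}.
The formulas and the criteria follow from that proposition and theorems \ref{t:MaxDir} and \ref{t:LowDir}.

A lift of \(\tau\) to \(\F_p^2(K)\) acts on \(G/\gamma_2\) as \(-1\), and thus on \(\gamma_j/\gamma_{j+1}\) as \((-1)^j\).
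As \(R\) is commutative, \([\chi_s,\gamma_{e+1}]=\gamma_{m-k+1}\).
So commutation induces a bilinear map \(\chi_s/\gamma_2\times\gamma_e/\gamma_{e+1}\to\gamma_{m-k}/\gamma_{m-k+1}\) whose values generate the target.
For \(k\ge 1\) the target is non-trivial, and comparing signs gives \(e+1\equiv m-k\pmod 2\).
\end{proof}

\section{Second \(p\)-class groups from class numbers}
\label{s:Inv}

We return to an arbitrary base field and solve the formulas of section \ref{s:Dir} for the invariants of \(G\).

\begin{theorem}
\label{t:Inv}
Let \(K\) be a number field with \(\Cl_p(K)\) of type \((p,p)\) and second \(p\)-class group \(G\).
Assume that \(p\le 3\) or \(\cc(G)=1\).
Write \(\hh_p(N_i)=p^{\lambda_i}\) with \(\lambda_1\ge\ldots\ge\lambda_{p+1}\), and \(\hh_p(\F_p^1(K))=p^w\).
Then \(G\) is abelian if and only if \(\lambda_1=1\). Otherwise
\[
e=\lambda_2,\qquad\cc(G)=\lambda_2-1,\qquad\cl(G)=\lambda_1+k,\qquad k=w+3-\lambda_1-\lambda_2.
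\]
For \(p=2\) we always have \(\cc(G)=1\) and \(k=0\).
\end{theorem}

\begin{proof}
An abelian \(G\) has \(\lambda_1=1\), so let \(G\) be non-abelian.
For \(p=2\) the ideal \(I\) is principal.
This is clear if \(X=0\) or \(Y=0\).
Otherwise \(a,b\in I\) by \eqref{e:Ann}, and \(Y-X=aY+bX\in I^2\) by \eqref{e:Trace}.
Thus \(\cc(G)=1\), a fact which goes back to Taussky \cite{Ta}, and \(k=0\) by proposition \ref{p:Max}.

In all cases the class numbers are therefore given by theorem \ref{t:MaxDir} or \ref{t:LowDir}.
They appear there in non-increasing order, by proposition \ref{p:Max} and \eqref{e:Lengths}.
So \(\lambda_1=m-k-1\) and \(\lambda_2=e\ge 2\).
Finally \(p^w=\lvert\gamma_2\rvert=p^{n-2}\), whence \(\lambda_1+\lambda_2=n+1-k=w+3-k\).
\end{proof}

For a quadratic field and odd \(p\), the exponents \(\lambda_i\) are supplied by the fields \(L_i\).
If \(\hh_p(L_i)=p^{u}\), then \(\lambda_i=2u\) when the principalisation in \(N_i\) is total, and \(\lambda_i=2u+1\) otherwise.
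As in \cite[\S\S 5, 7]{Ma1}, the exponent \(w\) serves to separate \(k\) from the class.

\section{Final remarks}
\label{s:Final}

In the notation of \cite{Ma1,Ne}, the elements \(X\), \(Y\), \(bX^j\), \(aY^j\) of \(R\)
correspond to \(s_3\), \(t_3\), \(\sigma_{j+3}\), \(\tau_{j+3}\).
So \eqref{e:Chains} and \eqref{e:Mixed} also give the generators of the groups \(M_i'\)
listed in the corollary to \cite[Th.~3.3]{Ma1}.
The cubing map \(G/\gamma_2\to\gamma_3/\gamma_4\), which underlies proposition \ref{p:Low}(1),
has also been studied by Stanojkovski \cite{St}.

The presentations contain more information than we have extracted.
For example, they yield the isomorphism types of the groups \(\Cl_3(N_i)\) \cite{Ma3}, which are not treated here.

\begin{thebibliography}{99}

\bibitem{Ar}
E. Artin, \textit{Beweis des allgemeinen Reziprozit\"atsgesetzes},
Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 353--363.

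\bibitem{Bl}
N. Blackburn, \textit{On a special class of \(p\)-groups},
Acta Math. \textbf{100} (1958), 45--92.

\bibitem{Fw}
Ph. Furtw\"angler, \textit{Beweis des Hauptidealsatzes f\"ur die Klassenk\"orper algebraischer Zahlk\"orper},
Abh. Math. Sem. Univ. Hamburg \textbf{7} (1929), 14--36.

\bibitem{Lm}
F. Lemmermeyer, \textit{Class groups of dihedral extensions},
Math. Nachr. \textbf{278} (2005), 679--691.

\bibitem{Ma1}
D. C. Mayer, \textit{The second \(p\)-class group of a number field},
Int. J. Number Theory \textbf{8} (2012), 471--505; arXiv:1403.3899.

\bibitem{Ma3}
D. C. Mayer, \textit{Principalization algorithm via class group structure},
J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 415--464; arXiv:1403.3839.

\bibitem{Ma4}
D. C. Mayer, \textit{Annihilator ideals of two-generated metabelian \(p\)-groups},
arXiv:1603.09288.

\bibitem{Mi}
R. J. Miech, \textit{Metabelian \(p\)-groups of maximal class},
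Trans. Amer. Math. Soc. \textbf{152} (1970), 331--373.

\bibitem{Mo}
N. Moser, \textit{Unit\'es et nombre de classes d'une extension galoisienne di\'edrale de \(\mathbb{Q}\)},
Abh. Math. Sem. Univ. Hamburg \textbf{48} (1979), 54--75.

\bibitem{Ne}
B. Nebelung, \textit{Klassifikation metabelscher \(3\)-Gruppen mit Faktorkommutatorgruppe vom Typ \((3,3)\)
und Anwendung auf das Kapitulationsproblem},
Inauguraldissertation, Universit\"at zu K\"oln, 1989.

\bibitem{So}
A. Scholz, \textit{Idealklassen und Einheiten in kubischen K\"orpern},
Monatsh. Math. Phys. \textbf{40} (1933), 211--222.

\bibitem{SoTa}
A. Scholz and O. Taussky, \textit{Die Hauptideale der kubischen Klassenk\"orper imagin\"ar-quadratischer Zahlk\"orper},
J. Reine Angew. Math. \textbf{171} (1934), 19--41.

\bibitem{Sr}
O. Schreier, \textit{\"Uber die Erweiterung von Gruppen II},
Abh. Math. Sem. Univ. Hamburg \textbf{4} (1926), 321--346.

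\bibitem{St}
M. Stanojkovski, \textit{Intense automorphisms of finite groups},
arXiv:1710.08979.

\bibitem{Ta}
O. Taussky, \textit{A remark on the class field tower},
J. London Math. Soc. \textbf{12} (1937), 82--85.

\end{thebibliography}

\end{document}
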